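\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=15cm,totalheight=22cm,hmarginratio=1:1]{geometry}
\usepackage{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\MGH}{\mathcal{MGH}}
\newcommand{\g}{\mathbf g}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfw}{\mathsf w}
\newcommand{\dsd}{d{*}d}
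\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Para-hyperK\"ahler geometry with particles]{Para-hyperK\"ahler geometry of anti-de Sitter maximal surfaces with particles: existence, holonomy and isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzoli, Seppi and Tamburelli found a para-hyperK\"ahler structure on the space of globally hyperbolic anti-de Sitter three-manifolds over a closed surface. We construct such a structure on the space of anti-de Sitter maximal surfaces with any number of cone points and cusps, in every genus and for all angles in $[0,2\pi)$. The bound $2\pi$ is sharp. Whenever there is a Fuchsian locus, we prove that the holonomy group is the full real symplectic group and, in real dimension at least eight, we determine the isometry group. For a closed surface of genus at least two, the isometry group is generated by the landslide circle and the extended mapping class group.
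\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper strengthens the main theorem of Mazzoli, Seppi and Tamburelli \cite{MST} in two ways. We allow the surface to have cone points and cusps, up to the largest possible angle. We also compute the holonomy group and the isometry group of the resulting metric; these two results are, to our knowledge, new already for closed surfaces.

\subsection{Motivation and state of the art}

Let $\MGH(\Sigma)$ be the deformation space of maximal globally hyperbolic Cauchy-compact (MGHC) anti-de Sitter (AdS) structures on $\Sigma\times\R$, where $\Sigma$ is a closed oriented surface of positive genus. Theorem A of \cite{MST} gives $\MGH(\Sigma)$ a mapping class group invariant para-hyperK\"ahler structure. In genus at least two the Fuchsian locus is totally geodesic and carries a multiple of the Weil--Petersson metric. This is the Lorentzian counterpart of Donaldson's hyperK\"ahler metric on almost-Fuchsian space \cite{Don}.

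Since then, El Emam--Sagman \cite{ES} and Collier--Toulisse--Wentworth \cite{CTW} have constructed pseudo-K\"ahler structures on higher Teichm\"uller spaces of rank two. El Emam, Mazzoli, Rungi, Seppi and Tamburelli \cite{EMRST} have shown that the metrics of \cite{Don} and \cite{MST} are real slices of a single complex hyperK\"ahler metric. All these results concern closed surfaces.

AdS manifolds with \emph{particles}, that is, cone singularities along timelike lines, have a parallel theory when the angles are less than $\pi$. It includes a Mess parameterization \cite{BS}, existence and uniqueness of maximal surfaces \cite{KS,Tou}, and a landslide flow \cite{CS}. The threshold $\pi$ appears because beyond it the principal curvatures of a maximal surface are in general unbounded. We shall see that the para-hyperK\"ahler structure persists beyond this threshold.

\subsection{The deformation space}

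Let $\Sigma$ be closed and oriented, of genus $g\ge0$, let $P=\{p_1,\dots,p_n\}\subset\Sigma$ with $n\geq0$, and put $\Sigma^\circ=\Sigma\setminus P$. We assume throughout that the Teichm\"uller space $\T$ of $(\Sigma,P)$ has complex dimension $d\ge1$. Thus $d=3g-3+n$, except for the unmarked torus, where $d=1$. The cotangent space $T_X^*\T$ is the space $Q(X)$ of holomorphic quadratic differentials with at most simple poles on $P$. We write $\mathcal I$ and $\lambda$ for the complex structure and the holomorphic Liouville form of $T^*\T$.

Fix angles $\theta_j=2\pi\beta_j\in[0,2\pi)$ and set $\chi_\theta=2-2g-\sum_j(1-\beta_j)$. The hyperbolic cone of angle $2\pi\beta$ and the hyperbolic cusp are the metrics $\rho_\beta^2|dz|^2$, where $r=|z|$ and
\[
\rho_\beta=\frac{\beta}{r\sinh(\beta\log(1/r))},\qquad \rho_0=\frac1{r\log(1/r)} .
\]
A conformal metric on $X\setminus P$ \emph{has angles $\theta$} if near each $p_j$ it equals $e^{2v}\rho_{\beta_j}^2|dz|^2$ with $v$ bounded. Let $\MS(\Sigma,\theta)$ be the space of triples $(X,h,q)$, up to isotopy fixing $P$, where $h$ is a conformal metric with angles $\theta$, $q\in Q(X)$, and
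\begin{equation}\label{eq:gauss}
K_h=-1+|q|_h^2 .
\end{equation}
Equivalently, $h$ and $\re q$ are the fundamental forms of a maximal surface in AdS geometry. By Proposition \ref{prop:gauss}, forgetting $h$ identifies $\MS(\Sigma,\theta)$ with $T^*\T$ if $\chi_\theta<0$, and with the complement of the zero section otherwise. The inequality $\chi_\theta<0$ can fail only for spheres and for the unmarked torus. When it holds, the zero section is the \emph{Fuchsian locus}, on which $h$ is hyperbolic. The \emph{Weil--Petersson metric with angles $\theta$} is dual to the norm $\|q\|^2=\int|q|_h^2\,dA_h$ of this hyperbolic metric, see \cite{ST}.

For $n=0$ we have $\MS(\Sigma,\theta)=\MGH(\Sigma)$. For $\theta\in(0,\pi)^n$ and $\chi_\theta<0$, every convex MGHC AdS manifold with particles of angles $\theta$ contains a unique maximal Cauchy surface orthogonal to the particles, and its fundamental forms identify the deformation space of these manifolds with $\MS(\Sigma,\theta)$ \cite{KS,Tou}. For the remaining angles our theorems are about maximal surfaces: we do not claim that every spacetime contains one.

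The group $MCG(\Sigma,\theta)$ of mapping classes that preserve the angles acts on $\MS(\Sigma,\theta)$. So does the circle, by $R_\tau(X,q)=(X,\tau q)$. We denote by $\mathcal A$ the area of $h$.

\subsection{Para-hyperK\"ahler structures}

We use the conventions of \cite{MST}. A para-hyperK\"ahler structure consists of a pseudo-Riemannian metric $\g$ and integrable $\g$-skew endomorphisms $\bI,\bJ,\bK$ with $-\bI^2=\bJ^2=\bK^2=1$ and $\bK=\bI\bJ=-\bJ\bI$, such that the forms $\omega_{\mathbf L}=\g(\cdot,\mathbf L\cdot)$ are closed. The three endomorphisms are then parallel.

\begin{theoremx}\label{thm:A}
For every $\theta\in[0,2\pi)^n$, the space $\MS(\Sigma,\theta)$ carries a real-analytic, $MCG(\Sigma,\theta)$-invariant para-hyperK\"ahler structure $(\g,\bI,\bJ,\bK)$ such that:
\begin{enumerate}
\item $\bI=-\mathcal I$ and $\omega_\bJ+i\omega_\bK=2i\,d\bar\lambda$;
\item the circle acts by isometries, and $\mathcal A$ is a Hamiltonian for this action with respect to $\omega_\bI$.
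\end{enumerate}
If $\chi_\theta<0$, the Fuchsian locus is totally geodesic and $\g$ restricts to twice the Weil--Petersson metric with angles $\theta$. No other real-analytic para-hyperK\"ahler structure satisfies (1), has a circle-invariant metric, and has this restriction.
\end{theoremx}

For closed surfaces of genus at least two this is the structure of \cite{MST}, up to a constant factor (Remark \ref{rmk:MST}). The range of angles cannot be enlarged: with one point of angle in $[2\pi,4\pi)$ and $g\geq2$, the dimension of $\MS(\Sigma,\theta)$ is not divisible by four (Remark \ref{rmk:sharp}).

\subsection{The character variety}

Each point of $\MS(\Sigma,\theta)$ determines representations $\hol_\zeta$ of $\pi_1(\Sigma^\circ)$ in $\mathrm{PSL}(2,\R)$, indexed by $\zeta\in S^1$. The values $\zeta=\pm i$ give the left and right AdS holonomies. Write $H^1_\zeta$ for the image of $H^1_c(\Sigma^\circ)$ in $H^1(\Sigma^\circ)$, with coefficients in the adjoint bundle of $\hol_\zeta$. This is the tangent space of the relative character variety, and its cup product is the Goldman form $\omega_{\mathrm{Gol}}$ \cite{Gol,GHJW}. We normalize it using twice the trace form.

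\begin{theoremx}\label{thm:B}
Suppose that all the angles are positive, and exclude the unmarked torus. Then, for $\zeta=e^{it}$,
\[
\hol_\zeta^*\,\omega_{\mathrm{Gol}}=\omega_\bI+\cos t\;\omega_\bJ+\sin t\;\omega_\bK ,
\]
and the differential of $(\hol_i,\hol_{-i})$ is at every point an isomorphism onto $H^1_i\oplus H^1_{-i}$.
\end{theoremx}

In particular, the landslide flow with particles is Hamiltonian, as it is for closed surfaces \cite{BMS}.

\subsection{Holonomy and isometries}

The holonomy group of a para-hyperK\"ahler metric in dimension $4d$ is contained in $\Sp(2d,\R)$, acting on $\R^{2d}\otimes\R^2$.

\begin{theoremx}\label{thm:C}
If $\chi_\theta<0$, the holonomy group of $\g$ is $\Sp(2d,\R)$. Hence the parallel skew endomorphisms are exactly the linear combinations of $\bI,\bJ,\bK$.
\end{theoremx}

\begin{corollaryx}\label{cor:D}
For a closed surface of genus $g\geq2$, the complex hyperK\"ahler metric of \cite{EMRST} has restricted holonomy $\Sp(6g-6,\C)$, and Donaldson's metric has restricted holonomy equal to the compact group $\Sp(3g-3)$.
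\end{corollaryx}

The last result is an analogue of the theorems of Royden \cite{Roy} and Masur--Wolf \cite{MW}; compare also Baraglia's theorem for Higgs bundle moduli spaces \cite{Bar}. Let $\Gamma_\theta$ be the group of holomorphic or anti-holomorphic isometries of the Weil--Petersson metric with angles $\theta$.

\begin{theoremx}\label{thm:E}
If $\chi_\theta<0$ and $d\ge2$, the isometry group of $\g$ is $S^1\rtimes\Gamma_\theta$, and the image of $MCG(\Sigma,\theta)$ has finite index in $\Gamma_\theta$. In particular, for $\Sigma$ closed of genus at least two,
\[
\mathrm{Isom}(\MGH(\Sigma),\g)=S^1\rtimes MCG^{\pm}(\Sigma),
\]
where in genus two the extended mapping class group is taken modulo the hyperelliptic involution.
\end{theoremx}

\subsection{Outline of techniques and proofs}

The construction in \cite{MST} replaces $h$ by a conformal metric with prescribed area form. This requires $|q|_h<1$, which fails near a pole of $q$ of angle larger than $\pi$. We use instead the classical circle of flat connections of a harmonic map \cite{Hit}; see \cite{Kob} for its relation to landslides. The Goldman form pulls back to a Laurent polynomial of degree one in $\zeta$, whose top coefficient is a multiple of $d\lambda$. It has at most half rank, because the character variety has half the dimension of $\MS(\Sigma,\theta)$. These two facts alone force a para-hyperK\"ahler structure, non-degeneracy included (Appendix \ref{app}). This is a form of the twistor principle of \cite{HKLR}. Pulling back the Goldman form through explicit flat connections is also the method of \cite{ES,CTW}.

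Section \ref{sec:prelim} contains the analysis. Section \ref{sec:cone} treats positive angles, and Section \ref{sec:cusp} obtains cusps as a limit. Section \ref{sec:fuchs} studies the Fuchsian locus and completes Theorem \ref{thm:A}. The curvature found there drives the proofs of Theorems \ref{thm:C} and \ref{thm:E} in Section \ref{sec:rigid}.

\section{Preliminaries on maximal surfaces with particles}\label{sec:prelim}

\subsection{Charts}\label{sec:charts}

Fix $X_0\in\T$. Choose smooth Beltrami differentials $\mu_1,\dots,\mu_d$, compactly supported in $\Sigma^\circ$, that represent a basis of $T_{X_0}\T$. Put $\mu=\sum t_k\mu_k$. The complex structures $X_t$ with $(1,0)$-forms $dz+\mu\,d\bar z$, where $z$ is a local coordinate of $X_0$, give a holomorphic chart of $\T$. Write $q\in Q(X_t)$ as $\varphi\,(dz+\mu\,d\bar z)^2$. Then $\varphi$ is a smooth section of $K_{X_0}^2(P)$ that depends holomorphically on $(X_t,q)$. A dot and a prime denote derivatives along tangent vectors $Y$ and $Z$ of $T^*\T$. In this notation
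\begin{equation}\label{eq:liouville}
\lambda(Y)=\frac i2\int\varphi\,\dot\mu\;dz\wedge d\bar z .
\end{equation}

Take disjoint coordinate discs $D_j=\{r\le1/2\}$ centred at the $p_j$ and disjoint from the supports of the $\mu_k$. Choose a metric $e^{2u_0}|dz|^2$ on $\Sigma^\circ$ that equals $\rho_{\beta_j}^2|dz|^2$ on $D_j$ and depends continuously on $\theta$ in $C^\infty_{\rm loc}$. Let $h_t=e^{2u_0}|dz+\mu\,d\bar z|^2$. Denote its area form by $\sfa$, and put $\sfk=K_{h_t}\sfa$ and $\sfb=|q|^2_{h_t}\sfa$. Then $\sfk=-\sfa$ on $D_j$, and $\int\sfk=2\pi\chi_\theta$. For $h=e^{2v}h_t$, equation \eqref{eq:gauss} reads
\begin{equation}\label{eq:pde}
\dsd v=e^{2v}\sfa-e^{-2v}\sfb+\sfk ,
\end{equation}
where $*$ is the Hodge star of $X_t$, equal to $-i$ on $(1,0)$-forms.

\subsection{Linear analysis}

Fix $\gamma\in(0,1)$ larger than every $\beta_j$. Since $\rho_\beta$ decreases with $\beta$, on $D_j$ we have, uniformly in $\beta_j\in[0,\gamma]$,
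\begin{equation}\label{eq:dom}
\rho_{\beta_j}^2\le\rho_0^2,\qquad r^{-2}\rho_{\beta_j}^{-2}\le Cr^{-2\gamma}.
\end{equation}
Both right-hand sides are integrable. Let $\sfw$ be a positive two-form on $\Sigma^\circ$ equal to $(\rho_{\beta_j}^2+r^{-2\gamma})\,dx\wedge dy$ on $D_j$. Let $C^{k,1/2}$ denote the spaces of functions with bounded H\"older norm for a metric that is cylindrical, $|dz|^2/r^2$, on each $D_j$. Define the Banach spaces
\[
\mathcal Y=\{f\sfw: f\in C^{0,1/2}\},\qquad \mathcal X=\{v\in C^{2,1/2}:\dsd v\in\mathcal Y\}.
\]
They do not depend on $t$. The forms $\sfa,\sfb,\sfk$ lie in $\mathcal Y$ and depend analytically on $(X_t,q)$.

Choose a bounded smooth function $b\ge0$ on $\Sigma^\circ$ equal to a constant minus $(2-2\gamma)^{-2}r^{2-2\gamma}$ on each $D_j$. There $-\dsd b=\sfw-\sfa$. Hence
\begin{equation}\label{eq:barrier}
-\dsd b\ge\sfw-C_0\sfa\quad\text{on }\Sigma^\circ ,
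\end{equation}
with a constant $C_0$ that is locally uniform in $\theta$ and $t$.

\begin{lemma}\label{lem:linear}
Let $\sfp$ be a positive two-form on $\Sigma^\circ$.
\begin{enumerate}
\item A bounded $C^2$ function with $\dsd v\ge v\sfp$ is non-positive.
\item If $\sfp\in\mathcal Y$ and $\sfp\ge c\,\sfa$ with $c>0$, then $v\mapsto v\sfp-\dsd v$ is an isomorphism $\mathcal X\to\mathcal Y$. The preimage of $f\sfw$ satisfies $|v|\le(b+C_0/c)\sup|f|$.
\item The map $d:\mathcal X\to L^2$ is bounded. For $v,v'\in\mathcal X$ we have $\int\dsd v=0$ and $\int_{D_j}dv\wedge dv'=\int_{\partial D_j}v\,dv'$.
\item If $\beta_j>0$ and $\epsilon=\min(\beta_j,1-\gamma)$, then every $v\in\mathcal X$ has Euclidean gradient $O(r^{\epsilon-1})$ at $p_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\max(v,0)$ is bounded and subharmonic. It extends subharmonically to $\Sigma$, so it is constant. A positive constant would violate the inequality.

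(2) Injectivity follows from (1). By \eqref{eq:barrier}, the operator sends $b+C_0/c$ to a form $\ge\sfw$. Thus the solutions of the Dirichlet problems on an exhaustion of $\Sigma^\circ$ obey the stated bound, and they converge to a bounded solution. Schauder estimates for the cylindrical metric put it in $\mathcal X$.

(3) There are cut-off functions $f_k\uparrow1$, compactly supported in $\Sigma^\circ$, with $\|df_k\|_{L^2}\to0$. Integrating $f_k^2v\,\dsd v$ by parts gives $\|dv\|_{L^2}^2\le\|v\|_\infty\|\dsd v\|_{L^1}$. The same cut-offs justify the two applications of Stokes' theorem.

(4) The Euclidean Laplacian of $v$ is $O(r^{\epsilon-2})$. Its Newtonian potential on $D_j$ is bounded and has gradient $O(r^{\epsilon-1})$. It differs from $v$ by a bounded harmonic function, which extends across $p_j$.
\end{proof}

\subsection{The Gauss equation}

Existence results of the following kind go back to \cite{Tro,Sim,KS}. We give a proof because we need the dependence on parameters.

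\begin{proposition}\label{prop:gauss}
Equation \eqref{eq:pde} has a bounded solution if and only if $q\neq0$ or $\chi_\theta<0$. The solution is unique and depends real-analytically on $(X_t,q)$ as an element of $\mathcal X$. For fixed $(X_t,q)$, its supremum norm is locally bounded in $\theta$. Moreover
\begin{equation}\label{eq:area}
\mathcal A=\int|q|_h^2\,dA_h-2\pi\chi_\theta .
\end{equation}
\end{proposition}

\begin{proof}
A bounded solution lies in $\mathcal X$ by elliptic regularity. Integrating \eqref{eq:pde} gives \eqref{eq:area}, and hence the necessity of the condition. Uniqueness follows from Lemma \ref{lem:linear}(1), because the right-hand side of \eqref{eq:pde} is strictly increasing in $v$.

Choose $C_1$ with $\sfb+|\sfk|\le C_1\sfw$. By \eqref{eq:barrier}, $v_+=C_1b+C$ is a supersolution as soon as $C\ge0$ and $e^{2C}\ge C_0C_1$.

For a subsolution, choose a two-form $\mathsf s$, compactly supported in $\Sigma^\circ$ and of integral zero, such that $\mathsf s-\sfk>0$ outside a compact set $N\subset\Sigma^\circ$ on which $q$ does not vanish. If $q\ne0$, we can take $N$ to be a small disc. If $\chi_\theta<0$, we can take $N$ empty. Solve $\dsd v_0=\mathsf s$ on $\Sigma$ and put $v_-=v_0-C$. We need
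\[
\mathsf s-\sfk+e^{-2v_-}\sfb\ge e^{2v_-}\sfa .
\]
Near $P$ this holds once $v_-\le0$. On the remaining compact set it holds for large $C$.

The method of sub- and supersolutions, applied on an exhaustion, gives a solution between $v_-$ and $v_+$. The same $\mathsf s$ and the same constants work for nearby angles, by \eqref{eq:dom}. Finally, the linearization of \eqref{eq:pde} is the isomorphism of Lemma \ref{lem:linear}(2) with $\sfp=2e^{2v}\sfa+2e^{-2v}\sfb$. The analytic implicit function theorem gives the dependence on $(X_t,q)$.
\end{proof}

\begin{remark}\label{rmk:sharp}
Suppose we allow $\beta_j\ge1$. If $v$ is bounded, subtracting the potential of $e^{2v}\sfa+\sfk$ leaves a bounded superharmonic function near $p_j$, so $\sfb$ is integrable there. Since $\sfb$ is comparable to $|\varphi|^2r^{2-2\beta_j}dx\wedge dy$, the differential $q$ has no pole at $p_j$. Now let $g\ge2$, $n=1$ and $1\le\beta_1<2$. The proof above, with $\beta_1-1<\gamma<1$, solves \eqref{eq:pde} for every $q$ without poles. So $\MS(\Sigma,\theta)$ is a complex vector bundle of rank $3g-3$ over a base of complex dimension $3g-2$. Its real dimension is $12g-10$, and it admits no para-hyperK\"ahler structure at all.
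\end{remark}

\section{The case of positive angles}\label{sec:cone}

From now on $M=\MS(\Sigma,\theta)\subset T^*\T$. In Section \ref{sec:flat} cusps are still allowed.

\subsection{A circle of flat connections}\label{sec:flat}

In a chart, put $u=u_0+v$ and
\[
\eta=e^u(dz+\mu\,d\bar z),\qquad\psi=e^{-u}\varphi\,(dz+\mu\,d\bar z),
\]
so that $h=|\eta|^2$ and $q=\eta\psi$. A change of the coordinate $z$ multiplies $\eta$ and $\bar\psi$ by the same unit function, independent of the parameters. So these are one-forms with values in a fixed Hermitian line bundle $L\cong T\Sigma^\circ$. Let $ia$ be the Levi-Civita connection form of $h$ on $L$. In a holomorphic coordinate of $X_t$ and the corresponding frame we have $a=*du$, and one checks that
\begin{equation}\label{eq:structure}
d\eta+ia\wedge\eta=0,\qquad d\psi-ia\wedge\psi=0,\qquad\eta\wedge\psi=0,\qquad da=\tfrac i2(\eta\wedge\bar\eta-\psi\wedge\bar\psi).
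\end{equation}
The second identity says that $q$ is holomorphic and the last one is \eqref{eq:gauss}. For $\zeta\in S^1$ define
\[
\eta_\zeta=\eta+\bar\zeta\bar\psi,\qquad
A_\zeta=\frac12\begin{pmatrix}ia&\eta_\zeta\\ \bar\eta_\zeta&-ia\end{pmatrix}.
\]
By \eqref{eq:structure}, $d\eta_\zeta+ia\wedge\eta_\zeta=0$ and $da=\frac i2\eta_\zeta\wedge\bar\eta_\zeta$. These two equations say that $A_\zeta$ is a flat connection, with structure group $\mathrm{PSU}(1,1)\cong\mathrm{PSL}(2,\R)$. We call its holonomy $\hol_\zeta$. The conjugacy class of $\hol_\zeta$ depends only on the point of $M$.

The form $a$ is the sum of $*dv$ and the connection form of $h_t$, and the latter is independent of $t$ near $P$. By Proposition \ref{prop:gauss} and Lemma \ref{lem:linear}(3), $A_\zeta$ is therefore an analytic map from the chart to an affine space modelled on $L^2$. Hence
\[
\omega_\zeta(Y,Z)=2\int\tr(\dot A_\zeta\wedge A'_\zeta)=\int-\dot a\wedge a'+\re(\dot\eta_\zeta\wedge\bar\eta'_\zeta)
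\]
is an analytic two-form on the chart. It is closed, being the pull-back of a constant form.

\begin{lemma}\label{lem:laurent}
We have $\omega_\zeta=\zeta^{-1}\bar\Omega+\omega+\zeta\Omega$, where $\Omega=-i\,d\lambda$ and
\begin{equation}\label{eq:omega}
\omega(Y,Z)=\int-\dot a\wedge a'+\re(\dot\eta\wedge\bar\eta'+\dot\psi\wedge\bar\psi') .
\end{equation}
The form $\omega$ is closed and circle-invariant, and the generator $V$ of the circle action satisfies $\iota_V\omega=d\mathcal A$.
\end{lemma}

\begin{proof}
Expanding $\eta_\zeta$ gives $\omega_\zeta(Y,Z)=\omega(Y,Z)+\re\,\zeta\int(\dot\psi\wedge\eta'-\psi'\wedge\dot\eta)$. The last integral is the differential of the one-form
\[
Y\mapsto\int\psi\wedge\dot\eta=\int\varphi\,\dot\mu\;dz\wedge d\bar z=-2i\lambda(Y),
\]
by \eqref{eq:liouville}. This proves the formula, and $\omega$ is closed because $\omega_\zeta$ and $\Omega$ are. The rotation $R_\tau$ fixes $a$ and $\eta$ and multiplies $\psi$ by $\tau$, so it preserves $\omega$. Finally $\omega(V,Z)=\re\int i\psi\wedge\bar\psi'$ is the derivative along $Z$ of $\frac i2\int\psi\wedge\bar\psi=\int|q|^2_h\,dA_h$. We conclude by \eqref{eq:area}.
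\end{proof}

\subsection{The rank of $\omega_\zeta$}

Assume in the rest of this section that every $\beta_j$ is positive. Fix a point of $M$ and $\zeta\in S^1$, and write $d_A$ for the flat connection on the adjoint bundle.

\begin{lemma}\label{lem:local}
Near $p_j$, the flat sections of the adjoint bundle form a line. They are bounded, and their off-diagonal entries tend to zero along rays. For every $Y$, there is a section $\xi_j=O(r^\epsilon)$ near $p_j$ with $\dot A_\zeta=d_A\xi_j$.
\end{lemma}

\begin{proof}
We have $\eta=O(r^{\beta_j-1})$ and $\psi=O(r^{-\beta_j})$, and the same bounds hold for $\dot\eta$ and $\dot\psi$. Lemma \ref{lem:linear}(4) applies to $v$ and $\dot v$. Thus
\[
A_\zeta=\tfrac i2(\beta_j-1)\,\mathrm{diag}(1,-1)\,d\arg z+O(r^{\epsilon-1}),\qquad\dot A_\zeta=O(r^{\epsilon-1}).
\]
The connection form is uniformly integrable along rays. So on each sector a flat frame is bounded, has bounded inverse, and converges along every ray. The holonomy around the circle of radius $r$ is within $O(r^\epsilon)$ of a fixed diagonal matrix, whose adjoint action is a rotation of angle $\pm2\pi\beta_j$. In the limiting frame at the end of a ray, the holonomy is therefore equal to this matrix. Since $0<\beta_j<1$, its adjoint action fixes only the diagonal. This proves the assertions about flat sections.

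Differentiating the flatness equation gives $d_A\dot A_\zeta=0$. In a flat frame on a sector, $\dot A_\zeta$ is an ordinary closed form of size $O(r^{\epsilon-1})$. It has a unique primitive tending to zero at the vertex, and this primitive is $O(r^\epsilon)$. By uniqueness the primitives agree on overlapping sectors, and they define $\xi_j$.
\end{proof}

\begin{lemma}\label{lem:dim}
We have $\dim H^1_\zeta\le2d$, with equality except possibly for the unmarked torus.
\end{lemma}

\begin{proof}
Let $m$ be the dimension of the space of global flat sections. By Poincar\'e duality and the Euler characteristic, $\dim H^1_c=6g-6+3n+m$ if $n>0$. The kernel of $H^1_c\to H^1$ then has dimension $n-m$, by Lemma \ref{lem:local} and the long exact sequence. So
\[
\dim H^1_\zeta=6g-6+2n+2m ,
\]
and this formula also holds for $n=0$.

A flat section $\left(\begin{smallmatrix}is_0&s_1\\ \bar s_1&-is_0\end{smallmatrix}\right)$ satisfies
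\[
ds_0=\im(s_1\bar\eta_\zeta),\qquad ds_1+ia\,s_1=is_0\eta_\zeta .
\]
By \eqref{eq:structure}, the form $*\bar\eta_\zeta=i\bar\eta-i\zeta\psi$ is closed for $d-ia$. Hence
\[
\dsd s_0=s_0\,\eta_\zeta\wedge*\bar\eta_\zeta=2s_0(1+|q|^2_h)\,dA_h .
\]
As $s_0$ is bounded, it vanishes by Lemma \ref{lem:linear}(1). Thus $s_1$ is a parallel section of $L$, and has constant norm. If $n>0$, it vanishes by Lemma \ref{lem:local}. If $n=0$ and $g\geq 2$, it vanishes because $L$ has non-zero degree. In both cases $m=0$. On the unmarked torus, the constraint $\im(s_1\bar\eta_\zeta)=0$ gives $m\le1$, because $\eta_\zeta$ has non-zero $(1,0)$-part.
\end{proof}

\begin{proposition}\label{prop:rank}
For positive angles, $\omega_\zeta=\hol_\zeta^*\,\omega_{\mathrm{Gol}}$. Consequently $\omega_\zeta$ is independent of the chart, is invariant under $MCG(\Sigma,\theta)$, and has rank at most $2d$.
\end{proposition}

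\begin{proof}
The class of $\dot A_\zeta$ in $H^1$ is the derivative of $\hol_\zeta$ along $Y$. Cut off the sections $\xi_j$ to obtain a global section $\xi$. Then $\dot A_\zeta-d_A\xi$ has compact support, so the class lies in $H^1_\zeta$. Replacing $\dot A_\zeta$ and $A'_\zeta$ by these compactly supported representatives does not change the integral defining $\omega_\zeta$, since the boundary terms on circles of radius $r$ are $O(r^{2\epsilon})$. The new integral is the cup product on $H^1_\zeta$. The rank bound follows from Lemma \ref{lem:dim}.
\end{proof}

\section{The general case: cusps}\label{sec:cusp}

\subsection{Passing to the limit}

\begin{proposition}\label{prop:cusp}
For every $\theta\in[0,2\pi)^n$, the form $\omega$ is independent of the chart and invariant under $MCG(\Sigma,\theta)$, and $\omega_\zeta$ has rank at most $2d$ for all $\zeta\in S^1$.
\end{proposition}

\begin{proof}
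Replace every zero angle by $\delta>0$, and mark the corresponding objects with a superscript $\delta$. The charts and the form $\Omega$ do not depend on $\delta$, and a given point of $M$ belongs to $\MS(\Sigma,\theta^\delta)$ for small $\delta$. All three assertions are preserved by pointwise limits. By Proposition \ref{prop:rank}, it suffices to prove that $\omega^\delta(Y,Z)\to\omega(Y,Z)$ in a chart.

The functions $v^\delta$ are uniformly bounded by Proposition \ref{prop:gauss}. By interior estimates and uniqueness, $v^\delta\to v$ in $C^\infty_{\rm loc}(\Sigma^\circ)$. Differentiating \eqref{eq:pde} along $Y$ gives, with the superscripts omitted,
\[
(2e^{2v}\sfa+2e^{-2v}\sfb)\,\dot v-\dsd\dot v=d\,\dot*\,dv-e^{2v}\dot\sfa+e^{-2v}\dot\sfb-\dot\sfk .
\]
On $D_j$ the right-hand side reduces to $e^{-2v}\dot\sfb$. By \eqref{eq:dom}, it is bounded on all of $\Sigma^\circ$ by a multiple of $\sfw^\delta$ that is uniform in $\delta$. Lemma \ref{lem:linear}(2) bounds $\dot v^\delta$ uniformly. As before, $\dot v^\delta\to\dot v$ in $C^\infty_{\rm loc}$, and the same holds for the derivative along $Z$.

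The integrand of \eqref{eq:omega} thus converges locally uniformly on $\Sigma^\circ$. On $D_j$, the terms containing $\eta$ and $\psi$ are dominated by $C(\rho_0^2+r^{-2\gamma})$, so their integrals converge. There we also have $\dot a=*d\dot v$ and $a'=*dv'$. By Lemma \ref{lem:linear}(3),
\[
\int_{D_j}\dot a\wedge a'=\int_{\partial D_j}\dot v\,dv' ,
\]
and this converges too.
\end{proof}

\subsection{The para-hyperK\"ahler structure}

\begin{proof}[Proof of Theorem \ref{thm:A}, existence]
By Lemma \ref{lem:laurent} and Proposition \ref{prop:cusp}, the pair $(\omega,\Omega)$ satisfies the criterion of Lemma \ref{lem:criterion}. We obtain a real-analytic para-hyperK\"ahler structure with $\bI=-\mathcal I$, $\omega_\bI=\omega$ and $\omega_\bJ+i\omega_\bK=2\bar\Omega=2i\,d\bar\lambda$. It is invariant under $MCG(\Sigma,\theta)$, since $\omega$, $\mathcal I$ and $\lambda$ are. Item (2) follows from Lemma \ref{lem:laurent}.
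\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The formula is Proposition \ref{prop:rank} combined with Lemma \ref{lem:laurent}. A vector killed by both $d\hol_i$ and $d\hol_{-i}$ lies in the kernel of $\omega_i+\omega_{-i}=2\omega_\bI$, so it is zero. The dimensions agree by Lemma \ref{lem:dim}.
\end{proof}

\begin{remark}\label{rmk:MST}
Let $n=0$ and $g\ge2$. Then $\hol_\zeta$ is the holonomy of the hyperbolic metric $|\eta_\zeta|^2=h((1+B_\zeta)\cdot,(1+B_\zeta)\cdot)$, where $B_\zeta=h^{-1}\re(\zeta q)$. For $\zeta=\pm i$ these are the two components of the Mess map, and for $\zeta=\mp1$ they are those of the map called $\mathcal C$ in \cite{MST}. Theorems C and D of \cite{MST} express the three symplectic forms of that paper through the same four pull-backs of the Weil--Petersson form. The latter is a multiple of $\omega_{\mathrm{Gol}}$ \cite{Gol}, so the two structures agree up to a constant factor.
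\end{remark}

\section{The geometry along the Fuchsian locus}\label{sec:fuchs}

In Sections \ref{sec:fuchs} and \ref{sec:rigid} we assume $\chi_\theta<0$, so that $M=T^*\T$. The zero section $\T$ is the fixed set of an isometric circle action, and is therefore totally geodesic. At a point $X\in\T$ we have $T_XM=T_X\T\oplus Q(X)$. The summands are the eigenspaces of $dR_{-1}$. They are thus $\g$-orthogonal, and $\bJ$ exchanges them because $R_{-1}^*\bJ=-\bJ$.

\subsection{The metric on a cotangent fibre}

Let $\hat h$ be the hyperbolic metric on $X$ with angles $\theta$. In this subsection, norms, integrals and $\Delta$ refer to $\hat h$. Let $D=(2-\Delta)^{-1}$ be the inverse given by Lemma \ref{lem:linear}(2). It has a positive symmetric kernel $\mathcal G(z,w)$, the increasing limit of the Dirichlet Green kernels of an exhaustion.

The restriction of $\omega_\bI$ to the fibre $Q(X)$ is a closed, analytic, circle-invariant $(1,1)$-form. Near $0$ it equals $-i\partial\bar\partial\kappa$, with $\kappa=\sum_{k\ge1}\kappa_k$ and $\kappa_k$ a polynomial of bidegree $(k,k)$.

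\begin{lemma}\label{lem:potential}
We have $\kappa_1=\|q\|^2$ and $\kappa_2=-\iint\mathcal G(z,w)\,|q(z)|^2|q(w)|^2$.
\end{lemma}

\begin{proof}
Contracting with $V$ gives $\iota_V(-i\partial\bar\partial\kappa)=d\sum k\kappa_k$. Hence $\sum k\kappa_k=\mathcal A+2\pi\chi_\theta$. Write $h=e^{2f}\hat h$. Then $\Delta f=e^{2f}-1-|q|^2e^{-2f}$, so $f=D|q|^2+O(\|q\|^4)$. By \eqref{eq:area},
\[
\sum k\kappa_k=\int|q|^2e^{-2f}=\|q\|^2-2\int|q|^2D|q|^2+O(\|q\|^6).\qedhere
\]
\end{proof}

Let $\mathcal R$ be the curvature tensor of $\g$, and identify $Q(X)$ with the $(1,0)$-tangent space of the fibre at $0$. The next statement parallels Wolpert's curvature formula \cite{Wol,ST}. The use of the positivity of $\mathcal G$ is as in \cite{LSY}.

\begin{proposition}\label{prop:curv}
The expression $\mathcal R(q_1,\bar q_3,q_2,\bar q_4)$ is a definite Hermitian form in the elements $q_1q_2$ and $q_3q_4$ of $S^2Q(X)$.
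\end{proposition}

\begin{proof}
Near $0$ the fibre is a non-degenerate complex submanifold, so its second fundamental form $\Pi$ is complex bilinear. At $0$, the rotation $R_\tau$ multiplies tangent vectors by $\tau$ and fixes normal vectors. Hence $\tau^2\Pi=\Pi$, and $\Pi=0$ there. By the Gauss equation, we may compute the curvature in the fibre. Since $\kappa$ has no cubic terms, the curvature at $0$ is a non-zero constant times the polarization of $\kappa_2$. This polarization is the Hermitian form
\[
\sigma\longmapsto-\iint\mathcal G(z,w)\,|\sigma(z,w)|^2 ,
\]
where $S^2Q(X)$ is embedded in the space of symmetric tensors on $X\times X$ by $q^2\mapsto q(z)q(w)$. It is negative definite because $\mathcal G>0$.
\end{proof}

\subsection{The Weil--Petersson metric and uniqueness}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:potential}, $\g(q,q)=-2\|q\|^2$ on $Q(X)\subset T_XM$. Let $Y\in T_X\T$. Then $\bJ Y\in Q(X)$, and $\g(q,\bJ Y)=\omega_\bJ(q,Y)=2\im\langle q,Y\rangle$. Taking the supremum over unit $q$ gives $\|\bJ Y\|=\|Y\|_{WP}$. Therefore $\g(Y,Y)=-\g(\bJ Y,\bJ Y)=2\|Y\|_{WP}^2$.

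For uniqueness we use a power series recursion, in the spirit of Feix and Kaledin \cite{Fei,Kal}. Take holomorphic coordinates $(x,p)$ with $\lambda=\sum p_i\,dx_i$. For any structure as in the statement, near the zero section we have $\omega_\bI=i\partial\bar\partial F$ with $F=\sum_{k\ge0}F_k$ and $F_k$ of bidegree $(k,k)$ in $p$. We may take for $F_0$ a fixed K\"ahler potential of the prescribed metric on $\T$. One block of the identity \eqref{eq:MA} reads
\[
\sum_i\bigl(F_{x_i\bar x_j}F_{p_i\bar p_l}-F_{p_i\bar x_j}F_{x_i\bar p_l}\bigr)=c\,\delta_{jl},
\]
with $c$ a fixed constant. Its part of bidegree $(k,k)$ expresses $\sum_i(F_0)_{x_i\bar x_j}(F_{k+1})_{p_i\bar p_l}$ in terms of $F_0,\dots,F_k$. The matrix $(F_0)_{x_i\bar x_j}$ is invertible, and $F_{k+1}$ is determined by its mixed Hessian in $p$. So all the $F_k$ are determined. By analyticity, $\omega_\bI$ is determined on all of $M$.
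\end{proof}

\section{Holonomy and isometries}\label{sec:rigid}

\subsection{The holonomy group}

We recall the standard description of the curvature of a hyperK\"ahler metric, which is the same in every signature (see \cite{Sal}). The complexified tangent space is a product $E\otimes H$ of complexified real symplectic spaces of dimensions $2d$ and $2$, with $\g=\omega_E\otimes\omega_H$. The endomorphisms $\bI,\bJ,\bK$ span $\mathfrak{sl}(H)$, and the complexified holonomy algebra lies in $\mathfrak{sp}(E)\cong S^2E^*$. By the Bianchi identity, there is a symmetric quartic $W\in S^4E^*$ with
\begin{equation}\label{eq:W}
\mathcal R(e_1\otimes\nu_1,e_2\otimes\nu_2)=\omega_H(\nu_1,\nu_2)\,W(e_1,e_2,\cdot,\cdot)\in\mathfrak{sp}(E).
\end{equation}

Work at a point $X\in\T$. Choose $\nu_+\in H$ such that $E\otimes\nu_+$ is the $(1,0)$-tangent space for $\mathcal I$, and put $\nu_-=\bar\nu_+$. Define $E_+$ by $Q(X)=E_+\otimes\nu_+$, and put $E_-=\bar E_+$. Since $\bJ$ exchanges $Q(X)$ and $T_X\T$,
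\begin{equation}\label{eq:TT}
E=E_+\oplus E_-,\qquad T_X\T\otimes\C=(E_-\otimes\nu_+)\oplus(E_+\otimes\nu_-).
\end{equation}
The generator $\nabla V$ of the isotropy action of the circle is $S\otimes1+1\otimes\sigma_0$, where $S=\pm i/2$ on $E_\pm$ and $\sigma_0\nu_\pm=\pm(i/2)\nu_\pm$. It preserves $\g$ and $\mathcal R$. Therefore $E_+$ and $E_-$ are Lagrangian, and $W\in S^2E_+^*\otimes S^2E_-^*$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \eqref{eq:W} and Proposition \ref{prop:curv}, $W$ is a perfect pairing between $S^2E_+$ and $S^2E_-$. So the curvature endomorphisms at $X$ span a space containing $S^2E_+^*$ and $S^2E_-^*$. For $e\in E_+^*$ and $f\in E_-^*$, the bracket $[e^2,f^2]$ is a non-zero multiple of $\omega_E(e,f)\,ef$. These brackets span the remaining summand $E_+^*\otimes E_-^*$ of $S^2E^*$. Thus the curvature at $X$ generates $\mathfrak{sp}(E)$, and the holonomy algebra is $\mathfrak{sp}(2d,\R)$. The holonomy group is connected, because $M$ is simply connected. Its commutant in $\mathrm{End}(E\otimes H)$ is $\mathrm{End}(H)$, which gives the last assertion.
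\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
By \cite[Theorem 1.1]{EMRST}, $\MGH(\Sigma)$ and almost-Fuchsian space are totally real, totally geodesic submanifolds of half dimension in the connected complex hyperK\"ahler manifold. They both contain $\T$, and they inherit the metrics of \cite{MST} and \cite{Don}. At a point of $\T$, their curvature tensors are thus real forms of the holomorphic curvature tensor. By the previous proof, this tensor generates $\mathfrak{sp}(6g-6,\C)$. Each holonomy algebra is therefore the largest one allowed by the parallel structure.
\end{proof}

\subsection{The isometry group}

Assume $d\ge2$. We use the theorem of Royden \cite{Roy} and Earle--Kra \cite{EK}: the group of biholomorphisms of $\T$ contains the image of the pure mapping class group with finite index, and for closed surfaces it equals the image of the mapping class group. In particular it is countable. This already gives the assertions about $\Gamma_\theta$ in Theorem \ref{thm:E}.

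\begin{lemma}\label{lem:stab}
The group of isometries of $M$ that preserve $\T$ is $S^1\rtimes\Gamma_\theta$.
\end{lemma}

\begin{proof}
Let $f$ be such an isometry. By Theorem \ref{thm:C}, $f^*\bI$ is a linear combination of $\bI,\bJ,\bK$. It preserves $T\T$, while every non-zero combination of $\bJ$ and $\bK$ maps $T\T$ onto its normal bundle. So $f^*\bI=\pm\bI$, and $f|_\T\in\Gamma_\theta$.

Suppose that $f|_\T$ is the identity. Then $f^*\bI=\bI$, and $f^*\bJ=\cos t\,\bJ+\sin t\,\bK$ for some constant $t$. After composing with a rotation we have $f^*\bJ=\bJ$. Then $df$ is the identity on $T_X\T\oplus\bJ T_X\T=T_XM$, so $f$ is the identity.

Conversely, let $f$ be the cotangent lift of an element of $\Gamma_\theta$. In the holomorphic case, $f$ commutes with the circle and $f^*\Omega=\Omega$. In the anti-holomorphic case, $f$ reverses the circle and $f^*\Omega=-\bar\Omega$. Accordingly $f^*\omega_\bI$, respectively $-f^*\omega_\bI$, satisfies the criterion of Lemma \ref{lem:criterion} together with $\Omega$. It is analytic and circle-invariant, and it agrees with $\omega_\bI$ on $\T$. By the uniqueness in Theorem \ref{thm:A} it equals $\omega_\bI$, so $f$ is an isometry.
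\end{proof}

\begin{proposition}\label{prop:killing}
The Lie algebra $\mathfrak k$ of the isometry group of $M$ is $\R V$.
\end{proposition}

\begin{proof}
Decompose $\mathfrak k\otimes\C=\bigoplus_m\mathfrak k_m$ into weight spaces for the circle. A one-parameter group of isometries commuting with the circle preserves $\T$. By Lemma \ref{lem:stab} and the countability of $\Gamma_\theta$, it is contained in the circle. Thus $\mathfrak k_0=\C V$.

By Theorem \ref{thm:C}, every isometry preserves the parallel subbundle $\mathfrak{sl}(H)$. So for a Killing field $Y$, the endomorphism $\nabla Y$ lies in its normalizer $\mathfrak{sp}(E)\oplus\mathfrak{sl}(H)$. A Killing field is determined by $Y$ and $\nabla Y$ at one point. At a point of $\T$, the weights of the circle on $(E\otimes H)\oplus\mathfrak{sp}(E)\oplus\mathfrak{sl}(H)$ are $0$ and $\pm1$. Since $\mathfrak k_{-1}=\bar{\mathfrak k}_1$, it remains to prove that $\mathfrak k_1=0$.

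Let $Y\in\mathfrak k_1$. At any point of $\T$, having weight one means that
\[
Y=e\otimes\nu_+,\qquad\nabla Y=B\otimes1+1\otimes\sigma,
\]
where $e\in E_+$, $B(E_-)\subset E_+$, $B(E_+)=0$, $\sigma\nu_+=0$ and $\sigma\nu_-=s\nu_+$ for some $s\in\C$. The bracket $[Y,\bar Y]$ has weight zero, so it equals $cV$ for some $c\in\C$. In particular it vanishes at our point. Comparing
\[
\nabla_Y\bar Y=\bar Be\otimes\nu_++\bar s\,e\otimes\nu_-\quad\text{and}\quad\nabla_{\bar Y}Y=B\bar e\otimes\nu_-+s\,\bar e\otimes\nu_+
\]
gives $\bar Be=s\bar e$ and $B\bar e=\bar se$.

Killing fields satisfy $\nabla_Z(\nabla Y)=\mathcal R(Z,Y)$. With the Bianchi identity, this yields
\begin{equation}\label{eq:bracket}
c\,\nabla V=\nabla[Y,\bar Y]=[\nabla\bar Y,\nabla Y]+\mathcal R(Y,\bar Y).
\end{equation}
The $\mathfrak{sl}(H)$-component of \eqref{eq:bracket} is $c\sigma_0=[\bar\sigma,\sigma]$. Evaluating on $\nu_+$ gives $ic=-2|s|^2$. Now apply \eqref{eq:bracket} to the vector $Y$. We have $(\nabla V)Y=iY$ and $(\nabla Y)Y=0$, and so
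\[
[\nabla\bar Y,\nabla Y]\,Y=-(\nabla Y)(s\,\bar e\otimes\nu_++\bar s\,e\otimes\nu_-)=-2|s|^2Y=ic\,Y .
\]
Hence $\mathcal R(Y,\bar Y)Y=0$. Since the vector $Y$ lies in $Q(X)$, Proposition \ref{prop:curv} forces it to be zero.

Thus the field $Y$ vanishes along $\T$, and $\nabla Y$ kills $T_X\T$. By \eqref{eq:TT}, this means that $B=0$ and $\sigma=0$. So $Y=0$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
The isometry group of $M$ is a Lie group. By Proposition \ref{prop:killing}, its identity component is the circle. Every isometry normalizes the circle and so preserves its fixed set $\T$. Lemma \ref{lem:stab} concludes the proof.
\end{proof}

\appendix

\section{A rank criterion for para-hyperK\"ahler structures}\label{app}

\begin{lemma}\label{lem:criterion}
Let $(M,\mathcal I)$ be a complex manifold of complex dimension $2d$ with a holomorphic symplectic form $\Omega$, and let $\omega$ be a closed real two-form. The following are equivalent.
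\begin{enumerate}
\item For every $\zeta\in S^1$, the form $\omega_\zeta=\zeta^{-1}\bar\Omega+\omega+\zeta\Omega$ has rank at most $2d$ at every point.
\item There is a para-hyperK\"ahler structure with $\bI=-\mathcal I$, $\omega_\bI=\omega$ and $\omega_\bJ+i\omega_\bK=2\bar\Omega$.
\end{enumerate}
In that case, let $N$ and $G$ be the matrices of $\Omega$ on $T^{1,0}\times T^{1,0}$ and of $\omega$ on $T^{1,0}\times T^{0,1}$. Then
\begin{equation}\label{eq:MA}
G^tN^{-1}G=-\bar N .
\end{equation}
\end{lemma}

\begin{proof}
Assume (1). The minors of $\omega_\zeta$ are Laurent polynomials in $\zeta$, so the rank bound holds for all $\zeta\in\C^*$. Put $s=\zeta^{-1}$, and let $U$ be the matrix of the $(2,0)$-part of $\omega$. On $T^{1,0}\oplus T^{0,1}$,
\[
s\,\omega_\zeta=\begin{pmatrix}N+sU&sG\\-sG^t&s\bar U+s^2\bar N\end{pmatrix}.
\]
For small $s$ the upper left block already has rank $2d$. Its Schur complement must therefore vanish:
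\[
s\bar U+s^2\bar N+s^2G^t(N+sU)^{-1}G=0 .
\]
The terms of order one and two give $U=0$ and \eqref{eq:MA}. So $G$ is invertible, and $\omega$ is a non-degenerate form of type $(1,1)$.

Put $\g=\omega(\cdot,\mathcal I\cdot)$ and $\bI=-\mathcal I$. Then $(\g,\bI)$ is pseudo-K\"ahler and $\omega_\bI=\omega$. Define skew endomorphisms $\bJ,\bK$ by $\omega_\bJ+i\omega_\bK=2\bar\Omega$. Since $\bar\Omega$ is complex bilinear for $\bI$, we have $\omega_\bK=-\omega_\bJ(\bI\cdot,\cdot)=-\omega_\bJ(\cdot,\bI\cdot)$. This means that $\bK=\bI\bJ=-\bJ\bI$. It follows that, for $\zeta=e^{it}$,
\begin{equation}\label{eq:pencil}
\omega_\zeta=\omega_\bI+\cos t\,\omega_\bJ+\sin t\,\omega_\bK=\g\bigl(\cdot,\bI(1+\sin t\,\bJ-\cos t\,\bK)\,\cdot\bigr).
\end{equation}
Taking $\zeta=\pm i$, we see that both eigenspaces $\ker(1\pm\bJ)$ have dimension at least $2d$. So they have dimension exactly $2d$, and $\bJ^2=1$. They are the kernels of the closed forms $\omega_{\pm i}$ of constant rank, hence they are integrable. The values $\zeta=\pm1$ give the same conclusions for $\bK$. This proves (2).

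Conversely, under (2) the endomorphism $\sin t\,\bJ-\cos t\,\bK$ is an involution that anticommutes with $\bI$. Its eigenspaces have dimension $2d$, and \eqref{eq:pencil} gives (1).
\end{proof}

\begin{thebibliography}{EMRST}

\bibitem[Bar]{Bar} D. Baraglia, \emph{Classification of the automorphism and isometry groups of Higgs bundle moduli spaces}, arXiv:1411.2228.

\bibitem[BMS]{BMS} F. Bonsante, G. Mondello, J.-M. Schlenker, \emph{A cyclic extension of the earthquake flow II}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem[BS]{BS} F. Bonsante, J.-M. Schlenker, \emph{AdS manifolds with particles and earthquakes on singular surfaces}, Geom. Funct. Anal. 19 (2009).

\bibitem[CS]{CS} Q. Chen, J.-M. Schlenker, \emph{Constant Gauss curvature foliations of AdS spacetimes with particles}, arXiv:1610.07852.

\bibitem[CTW]{CTW} B. Collier, J. Toulisse, R. Wentworth, \emph{Higgs bundles, isomonodromic leaves and minimal surfaces}, arXiv:2512.07152.

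\bibitem[Don]{Don} S. K. Donaldson, \emph{Moment maps in differential geometry}, Surv. Differ. Geom. 8 (2003).

\bibitem[EK]{EK} C. J. Earle, I. Kra, \emph{On isometries between Teichm\"uller spaces}, Duke Math. J. 41 (1974).

\bibitem[EMRST]{EMRST} C. El Emam, F. Mazzoli, N. Rungi, A. Seppi, A. Tamburelli, \emph{Extending Donaldson's hyperK\"ahler structure via minimal surfaces into $\mathrm{PSL}(2,\C)$}, arXiv:2610.22288.

\bibitem[ES]{ES} C. El Emam, N. Sagman, \emph{Complex harmonic maps and rank 2 higher Teichm\"uller theory}, arXiv:2506.11746.

\bibitem[Fei]{Fei} B. Feix, \emph{Hyperk\"ahler metrics on cotangent bundles}, J. Reine Angew. Math. 532 (2001).

\bibitem[Gol]{Gol} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).

\bibitem[GHJW]{GHJW} K. Guruprasad, J. Huebschmann, L. Jeffrey, A. Weinstein, \emph{Group systems, groupoids, and moduli spaces of parabolic bundles}, Duke Math. J. 89 (1997).

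\bibitem[Hit]{Hit} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).

\bibitem[HKLR]{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987).

\bibitem[Kal]{Kal} D. Kaledin, \emph{A canonical hyperk\"ahler metric on the total space of a cotangent bundle}, in Quaternionic structures in mathematics and physics (Rome, 1999).

\bibitem[Kob]{Kob} S. Kobayashi, \emph{The complex landslide flow and the method of integrable systems}, arXiv:2404.13966.

\bibitem[KS]{KS} K. Krasnov, J.-M. Schlenker, \emph{Minimal surfaces and particles in 3-manifolds}, Geom. Dedicata 126 (2007).

\bibitem[LSY]{LSY} K. Liu, X. Sun, S.-T. Yau, \emph{Good geometry on the curve moduli}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem[MW]{MW} H. Masur, M. Wolf, \emph{The Weil--Petersson isometry group}, Geom. Dedicata 93 (2002).

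\bibitem[MST]{MST} F. Mazzoli, A. Seppi, A. Tamburelli, \emph{Para-hyperK\"ahler geometry of the deformation space of maximal globally hyperbolic anti-de Sitter three-manifolds}, arXiv:2107.10363.

\bibitem[Roy]{Roy} H. L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, Ann. of Math. Studies 66 (1971).

\bibitem[Sal]{Sal} S. Salamon, \emph{Riemannian geometry and holonomy groups}, Pitman Res. Notes Math. 201 (1989).

\bibitem[ST]{ST} G. Schumacher, S. Trapani, \emph{Weil--Petersson geometry for families of hyperbolic conical Riemann surfaces}, arXiv:0809.0058.

\bibitem[Sim]{Sim} C. T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).

\bibitem[Tou]{Tou} J. Toulisse, \emph{Maximal surfaces in anti-de Sitter 3-manifolds with particles}, arXiv:1312.2724.

\bibitem[Tro]{Tro} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991).

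\bibitem[Wol]{Wol} S. A. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. 85 (1986).

\end{thebibliography}

\end{document}
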